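# A short proof of the co-Turing embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abou Samra and Madore proved that the co-Turing construction embeds the Turing degrees, with their order reversed, into the Arthur–Nimue–Merlin degrees. We give a half-page proof from the definitions. Two rules enumerate a set of positions in the reduction game. If the enumeration were wrong about whether $n\in A$, Merlin could defeat the reduction by staying inside this set or by staying outside it. The proof needs no auxiliary game, no compactness and no search over strategies. The same argument gives their omniscience criterion and their incomparability theorem. We also give a version of the embedding proof purely in terms of Lawvere–Tierney topologies.

## 1. Introduction

For $A\subseteq\mathbb N$ and $b\in\{0,1\}$, let
$$H_b^A=\{e:\varphi_e^A(0){\downarrow}=b\}$$
be the set of programs that output $b$ with oracle $A$. The *co-Turing oracle* of $A$ is $\operatorname{coT}(A)=\{H_0^A,H_1^A\}$. Let $\preceq$ be Kihara's Arthur–Nimue–Merlin reducibility [4], recalled in Section 2. The following is the main theorem of Abou Samra and Madore [1, Theorem 4.2 and Corollary 4.3]; see also their long version [2].

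**Theorem 1.** *For all $A,B\subseteq\mathbb N$,*
$$A\le_T B\iff \operatorname{coT}(B)\preceq\operatorname{coT}(A).$$
*Thus $\operatorname{coT}$ induces an order-reversing embedding of the Turing degrees into the Arthur–Nimue–Merlin degrees.*

**The previous proof.** To my knowledge, the only earlier proof is theirs. In [1], the implication from right to left has five steps.

1. Joins of degrees and a decoding oracle show that $\operatorname{coT}(A)\vee B$ is the omniscient degree.
2. An auxiliary two-player game with simultaneous moves is introduced. Nimue's strategy is converted into a winning strategy for one of its players.
3. Compactness of Cantor space cuts that strategy down to a finite fragment.
4. A parallel search through both players' strategy fragments finds the winner. This decides a promise problem on pairs of numbers.
5. Steps 2–4 are relativized to $B$, and $A$ is reduced to the promise problem.

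**What is new.** The theorems in this note are all due to Abou Samra and Madore. The contribution is a simpler proof. Section 3 replaces the five steps by one inductive definition and a check of a single round of play. It uses no lemma about Arthur–Nimue–Merlin degrees, not even transitivity of $\preceq$.

The saving comes from arguing on Merlin's side. An infinite play is a win for Merlin, so he only has to preserve an invariant. We never have to bound the length of a play or convert Nimue's strategy into anything else.

Section 4 shows that the shortcut loses nothing. It also proves the main technical result of [1] and the incomparability of Turing and co-Turing degrees. The authors remark in [1, Section 5] that they had not found a natural explanation of their proofs purely in terms of Lawvere–Tierney topologies. Section 5 gives one for the hard direction of Theorem 1. Sections 4 and 5 are not needed for the proof in Section 3.

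**What is borrowed.** The easy direction of Theorem 1 and the $2\times2$ array of replies used by Merlin come from [1]. Generating a set of positions backwards, and having a player avoid it, is the classical idea behind the determinacy of open games [3].

## 2. The game

An *oracle* is a function $g:\mathbb N\to\mathcal P(\mathcal P(\mathbb N))$. A family of subsets of $\mathbb N$ is regarded as a constant oracle. A set $B\subseteq\mathbb N$ is regarded as the oracle $k\mapsto\{\{B(k)\}\}$, where $B(k)$ is its characteristic function.

The game reducing $f$ to $g$ starts with a public input $m$ and a target $T\in f(m)$. A *position* is a finite sequence $s$ of numbers, listing Merlin's replies so far. Play starts at the empty position $\varepsilon$. Nimue and Merlin see everything. Arthur's move is a partial computable function of $m$ and $s$ alone, and is of one of two kinds.

- He *declares* a number, which ends the play. Arthur and Nimue win if it lies in $T$.
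- He *queries* a number $k$. Nimue chooses $R\in g(k)$, Merlin chooses $r\in R$, and the position becomes $sr$.

Merlin wins if Arthur declares a number outside $T$, if Arthur's move is undefined or malformed, or if the play is infinite. (A player with no available move loses, but Nimue and Merlin always have moves below.) We write $f\preceq g$ if Arthur and Nimue have strategies that win for all $m$ and $T$, whatever Merlin does. Nimue and Merlin need not play computably. The *Arthur–Nimue–Merlin degrees* are the classes of mutually reducible oracles.

Suppose $g=\{P_0,P_1\}$, where $P_0,P_1$ are disjoint and nonempty. Then the number queried is irrelevant: Nimue names a bit $b$, and Merlin must reply with an element of $P_b$. Once the public input is fixed, Arthur's strategy is a partial function $\sigma$ of the position. Say that $\sigma$ *secures* $T$ if Nimue can ensure that Arthur, following $\sigma$, eventually declares an element of $T$.

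## 3. Proof of Theorem 1

Suppose $A\le_T B$, and let the target be $H_b^B$. Arthur queries once, Nimue names $b$, and Merlin returns a program in $H_b^A$. Arthur replaces its oracle calls by calls to a fixed procedure computing $A$ from $B$. He declares the resulting program, which lies in $H_b^B$.

Conversely, suppose $\operatorname{coT}(B)\preceq\operatorname{coT}(A)$. Fixing the public input gives a partial computable strategy $\sigma$ for the oracle $\operatorname{coT}(A)$ that secures both $H_0^B$ and $H_1^B$.

For $n\in\mathbb N$ and $i,j\in\{0,1\}$, let $e^n_{ij}$ be the program

> if $n$ is in the oracle, output $i$; otherwise output $j$.

Let $W_n$ be the set of positions generated by these two rules.

**(R1)** If $\sigma(s)$ declares an element of $H_1^B$, put $s$ into $W_n$.

**(R2)** If $\sigma(s)$ is a query and, for some $i$, both $se^n_{i0}$ and $se^n_{i1}$ are in $W_n$, put $s$ into $W_n$.

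The set $H_1^B$ is computably enumerable (c.e.) in $B$, and each rule needs at most two earlier members of $W_n$. So applying the rules enumerates $W_n$ from $B$, uniformly in $n$. We claim that
$$n\in A\iff\varepsilon\in W_n.$$

*Suppose $n\in A$ but $\varepsilon\notin W_n$.* Then Merlin can keep the play outside $W_n$. Indeed, let Arthur query at $s\notin W_n$, and let Nimue name $i$. By (R2), there is a $j$ with $se^n_{ij}\notin W_n$. Merlin replies $e^n_{ij}$, which lies in $H_i^A$ because $n\in A$. By (R1), Arthur never declares an element of $H_1^B$. This is impossible, since $\sigma$ secures $H_1^B$.

*Suppose $n\notin A$ but $\varepsilon\in W_n$.* Then Merlin can keep the play inside $W_n$. Indeed, let Arthur query at $s\in W_n$, and let Nimue name $j$. Since $s$ entered by (R2), there is an $i$ with $se^n_{ij}\in W_n$. Merlin replies $e^n_{ij}$, which lies in $H_j^A$ because $n\notin A$. A declaring position enters $W_n$ only by (R1), so Arthur never declares an element of $H_0^B$. This is impossible, since $\sigma$ secures $H_0^B$.

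The claim follows, so $A$ is c.e. in $B$. With "is not in the oracle" in the definition of $e^n_{ij}$, the same argument shows that $\mathbb N\setminus A$ is c.e. in $B$. Hence $A\le_T B$. ∎

## 4. Two further theorems by the same argument

The two cases above used only that Merlin's legal replies form the rows of an array in one case and its columns in the other. We record this in general form.

**Lemma 2.** *Fix $X\subseteq\mathbb N$ and disjoint nonempty sets $P_0,P_1\subseteq\mathbb N$. For each partial $X$-computable strategy $\sigma$ for $\{P_0,P_1\}$ there is a set $S_\sigma\subseteq\mathbb N^2$, c.e. in $X$ uniformly in an index of $\sigma$, such that:*

*(a) if $\sigma$ secures $\{1\}$, then $S_\sigma$ contains $P_0\times P_1$;*

*(b) if $\sigma$ secures $\{0\}$, then $S_\sigma$ is disjoint from $P_1\times P_0$.*

*Proof.* Fix $p_0\in P_0$ and $p_1\in P_1$. Given $(x,y)$, put
$$\begin{pmatrix}e_{00}&e_{01}\\ e_{10}&e_{11}\end{pmatrix}=\begin{pmatrix}p_0&x\\ y&p_1\end{pmatrix}.$$
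Generate $W$ by (R1) and (R2), with $e_{ij}$ in place of $e^n_{ij}$ and $\{1\}$ in place of $H_1^B$. Enumerate $(x,y)$ into $S_\sigma$ when $\varepsilon$ enters $W$.

If $(x,y)\in P_0\times P_1$, then $e_{ij}\in P_i$ for all $i,j$. If moreover $\varepsilon\notin W$, Merlin stays outside $W$ as in Section 3, and Arthur never declares $1$. This proves (a).

If $(x,y)\in P_1\times P_0$, then $e_{ij}\in P_j$ for all $i,j$. If moreover $\varepsilon\in W$, Merlin stays inside $W$ as in Section 3, and Arthur never declares $0$. This proves (b). ∎

The *omniscient* oracle is $\boldsymbol\omega=\{\{k\}:k\in\mathbb N\}$. The *join* $f\vee g$ sends $2k$ to $f(k)$ and $2k+1$ to $g(k)$. The next statement is the main technical result of [1], in its relativized form.

**Theorem 3** ([1, Theorem 3.6]). *Let $P_0,P_1$ be disjoint and nonempty, and let $B\subseteq\mathbb N$. Then $\{P_0,P_1\}\vee B$ has the same degree as $\boldsymbol\omega$ if and only if some partial $B$-computable function equals $0$ on $P_0\times P_1$ and $1$ on $P_1\times P_0$.*

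*Proof.* Suppose $\boldsymbol\omega\preceq\{P_0,P_1\}\vee B$. Fix the public input, and let Arthur answer his own queries to $B$. This gives a partial $B$-computable strategy $\sigma$ for $\{P_0,P_1\}$ that secures both $\{0\}$ and $\{1\}$. Let $(x,y)$ lie in one of the two products. By Lemma 2, exactly one of $(x,y)$ and $(y,x)$ lies in $S_\sigma$, namely the one in $P_0\times P_1$. Enumerate $S_\sigma$ to see which.

Conversely, suppose such a function exists. Nimue can send Arthur a bit by choosing $P_0$ then $P_1$, or $P_1$ then $P_0$, and he decodes the two replies using $B$. She can therefore send any number in unary, so $\boldsymbol\omega\preceq\{P_0,P_1\}\vee B$. The reverse reduction always holds: every target is nonempty, so Nimue can choose a singleton inside it. ∎

The next proof adapts a dichotomy due to the MathOverflow user Pastebee [7], used in [1, Lemma 4.4].

**Theorem 4** ([1, Theorem 4.5]). *For all $A,B\subseteq\mathbb N$ we have $\operatorname{coT}(A)\not\preceq B$. Moreover, $B\preceq\operatorname{coT}(A)$ if and only if $A$ or $B$ is computable.*

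*Proof.* With the oracle $B$, all replies are forced, so Arthur's declaration does not depend on the target. It cannot lie in both $H_0^A$ and $H_1^A$. This proves the first assertion.

If $B$ is computable, Arthur computes $B(m)$ himself. If $A$ is computable, Nimue names $B(m)$ and Arthur runs Merlin's program. In both cases $B\preceq\operatorname{coT}(A)$.

Now suppose $B\preceq\operatorname{coT}(A)$ and $A$ is not computable. Arthur's strategy on input $m$ secures $\{B(m)\}$. Apply Lemma 2 to these strategies, with $X=\varnothing$ and $P_b=H_b^A$, to obtain uniformly c.e. sets $S_m$. Put
$$u_n=(e^n_{01},e^n_{10}),\qquad v_n=(e^n_{10},e^n_{01}).$$
If $n\in A$, then $u_n\in P_0\times P_1$ and $v_n\in P_1\times P_0$. If $n\notin A$, their roles are exchanged. We claim that
$$m\in B\iff\exists n\ (u_n\in S_m\text{ and }v_n\in S_m).$$

If $m\notin B$, then for every $n$, part (b) excludes one of the two pairs from $S_m$. If $m\in B$, part (a) gives $u_n\in S_m$ for $n\in A$ and $v_n\in S_m$ for $n\notin A$. If $S_m$ never contained both pairs, we could decide $A$ by waiting to see which appears. This proves the claim, so $B$ is c.e.

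Flipping Arthur's answers shows that $\mathbb N\setminus B\preceq\operatorname{coT}(A)$, so $\mathbb N\setminus B$ is c.e. too. Hence $B$ is computable. ∎

## 5. The embedding proof without games

Write $f\cdot u$ for $\varphi_f(u)$. For $U,V\subseteq\mathbb N$, let $U\Rightarrow V$ be the set of $f$ such that $f\cdot u$ is defined and lies in $V$ for every $u\in U$. A *Lawvere–Tierney topology* on the effective topos is represented by a map $K:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ for which there are numbers $\mathtt{ret}$ and $\mathtt{bind}$ satisfying, for all $U,V$,
$$\mathtt{ret}\in U\Rightarrow K(U),\qquad \mathtt{bind}\in(U\Rightarrow K(V))\Rightarrow(K(U)\Rightarrow K(V)).$$
We write $J\le K$ if a single number lies in $J(U)\Rightarrow K(U)$ for all $U$.

Kihara [4, Corollary 3.6] gives an order isomorphism between Arthur–Nimue–Merlin degrees and topologies up to equivalence. Under it, $\{P_0,P_1\}$ corresponds to a basic topology of Lee and van Oosten. By [5, Propositions 1.2 and 2.2(b)], for every topology $K$,
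$$\{P_0,P_1\}\le K\iff K(P_0)\cap K(P_1)\ne\varnothing.\tag{$*$}$$
In this section only, the general fact $(*)$ replaces the inductive definition of $W_n$.

Given $A$ and $B$, let $Z_n=H_1^B$ if $n\in A$, and $Z_n=\mathbb N\setminus H_1^B$ otherwise. Define
$$K(U)=\{r:\ r\cdot\langle n,f\rangle{\downarrow}\in Z_n\text{ for all }n\text{ and all }f\in(U\Rightarrow Z_n)\}.$$
This is the usual continuation monad [6], indexed by $n$. It is a topology, with
$$\mathtt{ret}=\lambda u.\,\lambda\langle n,f\rangle.\,f\cdot u,$$
$$\mathtt{bind}=\lambda h.\,\lambda r.\,\lambda\langle n,f\rangle.\ r\cdot\big\langle n,\ \lambda u.\,(h\cdot u)\cdot\langle n,f\rangle\big\rangle.$$

*We have $\operatorname{coT}(A)\le K$.* By the s-m-n theorem there is an index $r$ of a total function such that
$$r\cdot\langle n,f\rangle\in H_1^B\iff\exists i\,\forall j\ \ f\cdot e^n_{ij}{\downarrow}\in H_1^B,$$
because the right side, where $i,j$ range over $\{0,1\}$, is c.e. in $B$. Let $b$ be a bit and let $f\in(H_b^A\Rightarrow Z_n)$. If $n\in A$, the right side holds, with $i=b$. If $n\notin A$, it fails for each $i$, at $j=b$. Either way $r\cdot\langle n,f\rangle\in Z_n$. So $r\in K(H_0^A)\cap K(H_1^A)$, and $(*)$ applies.

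*If $\operatorname{coT}(B)\le K$, then $A$ is c.e. in $B$.* By $(*)$, choose $t\in K(H_0^B)\cap K(H_1^B)$. Let $\iota$ be an index of the identity. Each $Z_n$ contains $H_0^B$ or $H_1^B$, so $t\cdot\langle n,\iota\rangle$ is defined and lies in $Z_n$. That is,
$$n\in A\iff t\cdot\langle n,\iota\rangle\in H_1^B.$$

Thus $\operatorname{coT}(B)\le\operatorname{coT}(A)$ implies that $A$ is c.e. in $B$. Reversing the membership tests in $Z_n$ and $e^n_{ij}$ gives the same for $\mathbb N\setminus A$. Hence $A\le_T B$. ∎

## References

1. J. Abou Samra and D. A. Madore, *An order-reversing embedding of Turing degrees into Arthur–Nimue–Merlin degrees (short version)*, arXiv:2611.08319, 2026.
2. J. Abou Samra and D. A. Madore, *An order-reversing embedding of Turing degrees into Arthur–Nimue–Merlin degrees*, arXiv:2603.19946, 2026.
3. D. Gale and F. M. Stewart, *Infinite games with perfect information*, in Contributions to the Theory of Games II, Annals of Mathematics Studies 28, 1953, 245–266.
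4. T. Kihara, *Lawvere–Tierney topologies for computability theorists*, Transactions of the American Mathematical Society, Series B 10 (2023), 48–85.
5. S. Lee and J. van Oosten, *Basic subtoposes of the effective topos*, Annals of Pure and Applied Logic 164 (2013), 866–883. Numbering as in arXiv:1201.2571.
6. E. Moggi, *Notions of computation and monads*, Information and Computation 93 (1991), 55–92.
7. Pastebee (pseudonym), answer to *"Uniformly" minimal pairs of Turing degrees*, MathOverflow, 2026, https://mathoverflow.net/a/507736.
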